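\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cM}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\free}{\langle\!\langle x,y\rangle\!\rangle}

\title[The $E_6$ Jacobi algebras]
{The $E_6$ Jacobi algebras: an elementary proof of existence and
uniqueness of the semisimple deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16S80; Secondary 16G20, 16E40}
\keywords{Jacobi algebra, contraction algebra, semisimple deformation, cocentre}

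\begin{document}
\begin{abstract}
Pan proved that the completed Jacobi algebra of $x^3+xy^3+p(y)$, with
$p$ of finite order $n\ge4$, deforms to exactly one semisimple algebra.
We give a short proof from the two defining relations. A single central
element yields sharp upper bounds for the dimensions of the algebra and
of its cocentre, for all $p$ at once. One matrix formula supplies the
simple modules of the generic fibre. Uniqueness follows from a direct
estimate of a tangent space in terms of the cocentre. The argument uses
no flop, no periodicity or duality theorem, and no previously known
dimension formula. It also shows that the algebra is symmetric and gives
the dimension of its centre.
\end{abstract}
\maketitle

\section{Introduction}

A finite-dimensional algebra may have several semisimple deformations,
or none. A question of Wemyss asks whether the contraction algebra of a
smooth threefold flop has exactly one, with the Gopakumar--Vafa
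invariants as block multiplicities. Types $A$ and $D$ were settled by
Jelisiejew and Smoktunowicz \cite{JS}. This paper concerns the
Type~$E_6$ potentials $x^3+xy^3+p(y)$, which come from the work of Brown
and Wemyss \cite{BW1,BW2}.

For polynomial $p$, Agata and Alicja Smoktunowicz constructed a
semisimple deformation under dimension and nilpotence hypotheses
\cite[Theorem~7.1]{SS}. Pan proved existence and uniqueness
unconditionally \cite[Theorems~1.1, 1.2 and~3.1]{Pan}. The dimension
needed there is quoted from \cite{BW1} or found by comparison with a
matrix order, and order four has a separate proof. For uniqueness, Pan
realizes the algebra by a flop, so that it is symmetric and
four-periodic, and obtains $\dim\HH^1=\dim\HH^2$ from Tate duality.
Karmazyn--Pan \cite{KP} and Bi \cite{Bi} have since answered Wemyss'
question in all types, using universal flops and deformed preprojective
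algebras. Their theorems are far more general than ours. They too use
$\dim\HH^1=\dim\HH^2$, and they apply to a Jacobi algebra once it has
been realized by a flop.

Our purpose is to prove Pan's theorems directly from the relations.
The field $\kk$ is algebraically closed of characteristic zero. Put
$R=\kk[[t]]$, and let $K$ be the field of Puiseux series in $t$, with
valuation $\val$. Following \cite{JS}, we say that $A$ \emph{deforms to}
$S$ if some finite free $R$-algebra has special fibre $A$ and becomes
$S\otimes_\kk K$ over $K$. The \emph{cocentre} of $A$ is
$\HH_0(A)=A/[A,A]$, the quotient by the linear span of the commutators.

Fix $p=\sum_{j\ge n}p_jy^j\in\kk[[y]]$ with $n\ge4$ and $p_n\ne0$.
Substituting $(\alpha^3x,\alpha^2y)$ for $(x,y)$ and dividing the
potential by $\alpha^9$ multiplies $p_n$ by $\alpha^{2n-9}$, so we take
$p_n=1$. The completed Jacobi algebras of $x^3+xy^3+p(y)$ and of its
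perturbation $x^3+xy^3+p(y)+\frac t3y^3-t^2y$ are
\begin{align*}
 A_p&=\kk\free\big/\,\overline{(3x^2+y^3,\ xy^2+yxy+y^2x+p'(y))},\\
 \A_p&=R\free\big/\,\overline{(3x^2+y^3,\ xy^2+yxy+y^2x+Q(y))},
\end{align*}
where $Q(y)=p'(y)+ty^2-t^2$. The closures are $(x,y)$-adic and
$(t,x,y)$-adic, respectively. To treat all orders together, set
\[
 e=\begin{cases}6,&n=4,\\7,&n\ge5,\end{cases}
 \qquad
 S_n=\kk^e\times\Mat_2(\kk)^{n-1}\times\Mat_3(\kk).
\]
The dimension of $S_n$ and its number of simple factors are
\[
 d=4n+e+5,\qquad N=n+e.
\]
Thus $(d,N)$ is $(27,10)$ for $n=4$ and $(4n+12,n+7)$ for $n\ge5$.

\begin{theorem}\label{thm:existence}
The $R$-algebra $\A_p$ is free of rank $d$, with $\A_p/t\A_p\cong A_p$ and
\[
 \A_p\otimes_RK\cong K^e\times\Mat_2(K)^{n-1}\times\Mat_3(K).
\]
In particular $A_p$ has dimension $d$ and deforms to $S_n$.
\end{theorem}

\begin{theorem}\label{thm:unique}
Every semisimple algebra to which $A_p$ deforms is isomorphic to $S_n$.
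Moreover, $A_p$ is a smooth point of the scheme of $d$-dimensional
algebra structures, and $\dim\HH_0(A_p)=N$.
\end{theorem}

The case $p=y^n$ gives \cite[Theorems~1.1 and~1.2]{Pan}, with the same
family over $R$. Symmetry of $A_p$ is an input to the earlier proofs of
uniqueness. Here it comes out at the end.

\begin{corollary}\label{cor:centre}
The algebra $A_p$ is symmetric, and $\dim Z(A_p)=N$.
\end{corollary}

Together these statements contain all the algebraic assertions of
\cite[Theorem~3.1]{Pan}. The geometric results of that paper and its
study of $E_{6,\infty}$ are neither used nor reproved.

Two steps account for the simplification. The first is a central element
$h$ of $A_p$ which factors as $(x-c)(xy+yx-b)$, with $b$ and $c$ series
in $y^3$. It leads to four exact identities that give $\dim A_p\le d$,
and the first of them also gives $\dim\HH_0(A_p)\le N$. No filtration or
rewriting system is needed. The second is Lemma~\ref{lem:tangent}, which
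bounds the tangent space at a Jacobi algebra in terms of its cocentre.
This lemma replaces the construction of the flop, symmetry, periodicity
and Tate duality.

The rest of the strategy is borrowed. The perturbation, the three kinds
of branches and the deduction of freeness from a dimension count are
those of \cite[\S2]{Pan}. Our matrix formula is the one used in dimension
three in \cite[Proposition~2.5]{Pan}, applied here in every dimension.
For $p=0$ the element $h$ occurs in \cite[Theorem~7.1]{Pan}. Our
identities play the roles of \cite[Proposition~3.6 and Theorem~3.7]{Pan},
and for $p=y^4$ they give the relations of \cite[Appendix~B]{Pan}.
Comparing a tangent space with a semisimple orbit is an idea of
\cite[\S1]{JS}, which was used for uniqueness in \cite{Pan,KP,Bi}.

Section~\ref{sec:bounds} proves the two upper bounds.
Section~\ref{sec:existence} constructs the simple modules and proves
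Theorem~\ref{thm:existence}. Section~\ref{sec:unique} proves
Theorem~\ref{thm:unique} and Corollary~\ref{cor:centre}.

\section{A central element and two upper bounds}\label{sec:bounds}

All our completed algebras are linearly compact, that is, inverse limits
of finite-dimensional vector spaces. We use the standard fact that a
continuous linear map between such spaces has closed image.

\subsection{The central element}

Write $A=A_p$, $L=\kk[[y]]$ and $q=-p'(y)$. We regard series in $L$ as
elements of $A$, but their orders and quotients are always computed in
$L$. With $E(w)=wy^2+ywy+y^2w$, the relations of $A$ are
\[
 x^2=-y^3/3,\qquad E(x)=q.
\]
By the first relation, every series in $y^3$ is central. The series $q$
has order $n-1\ge3$, so
\[
 q=a+by+cy^2\qquad\text{with}\qquad a,b,c\in y^3\kk[[y^3]].
\]
Define
\[
 u=x-c,\qquad s=xy+yx-b,\qquad h=us,\qquad \Delta=-y^3/3-c^2 .
\]
The series $\Delta$ has order three, is central, and equals $u(x+c)$
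in $A$. The definitions give
\begin{equation}\label{eq:basic}
 u^2=\Delta-2cu,\qquad s=uy+yu+2cy-b.
\end{equation}

\begin{lemma}\label{lem:central}
The element $h$ is central, $A=L+Lu+Ls+Lh$, and
\begin{equation}\label{eq:key}
 (a+by+4cy^2)\,h=(2a-by+2cy^2)\,y\Delta .
\end{equation}
\end{lemma}

\begin{proof}
Since $[x,s]=[x^2,y]=0$, we have $h=us=su$. The relation $E(x)=q$ can be
written in either of the forms
\[
 sy=a-y^2u,\qquad ys=a-uy^2.
\]
Multiplying the first by $u$ on the left and the second by $u$ on the
right gives
\begin{equation}\label{eq:yh}
 hy=au-uy^2u=yh.
\end{equation}
Thus $h$ commutes with both generators.

The subspace $L+Lu+Ls+Lh$ is closed and contains $1$. By
\eqref{eq:basic}, the formulas just obtained, and
$hu=su^2=\Delta s-2ch$, it is stable under right multiplication by $y$
and by $x=u+c$. Hence it is all of $A$.

Finally, apply $E$ to the identity
\begin{equation}\label{eq:factor}
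 h(x+c)=\Delta s.
\end{equation}
The map $E$ is linear over the centre and commutes with left and right
multiplication by $y$. The result is therefore
$h(q+3cy^2)=\Delta(2yq-3by^2)$, which is \eqref{eq:key}.
\end{proof}

Let $\mu_j=2,-1,\frac12$ for $j\equiv0,1,2\pmod3$, respectively. The
series $a$, $by$ and $cy^2$ have no monomial in common. Hence
$a+by+4cy^2$ has order $n-1$, and
\[
 \mu:=\frac{2a-by+2cy^2}{a+by+4cy^2}\in L,\qquad \mu(0)=\mu_{n-1}.
\]
After multiplication by a unit of $L$, equation \eqref{eq:key} becomes
\begin{equation}\label{eq:top}
 y^{n-1}(h-\mu y\Delta)=0.
\end{equation}

\subsection{The dimension bound}

\begin{proposition}\label{prop:length}
One has $y^N=0$ in $A$, and $\dim A\le d$.
\end{proposition}

\begin{proof}
The series $\nu=1-\mu+\mu^2$ has constant term $3$ or $\frac34$, so it
is a unit. Put
\[
 \beta=b+\mu cy\in y^3L,\qquad
 f=\frac{q-(1+\mu)y\beta}{\nu y^2}\in yL.
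\]
The order of $f$ is one if $n=4$, and at least two otherwise. In both
cases $y^3/3+f^2$ has order $e-4$. By Lemma~\ref{lem:central}, the
elements
\[
 v_0=1,\qquad v_1=x-f,\qquad v_2=s-\mu y(x+c),\qquad v_3=h-\mu y\Delta
\]
generate $A$ as a left $L$-module. They satisfy
\begin{equation}\label{eq:chain}
\begin{aligned}
 v_3(x+c)&=\Delta v_2,\\
 v_2y+\mu yv_2&=-\nu y^2v_1,\\
 v_1x+fv_1&=-(y^3/3+f^2)v_0.
\end{aligned}
\end{equation}
The first line follows from \eqref{eq:factor}, and both sides of the
third equal $x^2-f^2$. For the second, write $v_2=xy+(1-\mu)yx-\beta$.
Then
\[
 v_2y+\mu yv_2=xy^2+yxy+(\mu-\mu^2)y^2x-(1+\mu)y\beta
 =q-\nu y^2x-(1+\mu)y\beta,
\]
which is $-\nu y^2v_1$.

Now $y^{n-1}v_3=0$ by \eqref{eq:top}. Multiplying the three lines of
\eqref{eq:chain} on the left by $y^{n-1}$, $y^{n+2}$ and $y^{n+4}$ gives
in turn
\[
 y^{n+2}v_2=0,\qquad y^{n+4}v_1=0,\qquad y^{n+e}v_0=0.
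\]
Therefore $\dim A\le(n-1)+(n+2)+(n+4)+(n+e)=d$.
\end{proof}

\subsection{The cocentre bound}

\begin{proposition}\label{prop:cocentre}
The space $\HH_0(A)$ is spanned by the images of $L$, $u$ and $yu$.
The kernel of $L\to\HH_0(A)$ contains $y^NL$ and two series of orders
$N-3$ and $N-2$. Consequently $\dim\HH_0(A)\le N$.
\end{proposition}

\begin{proof}
Write $\sim$ for congruence modulo $[A,A]$. It is preserved by
multiplication by central elements. For $\phi\in L$ we have
$\phi q=\phi E(x)\sim3\phi y^2x$. Hence
\begin{equation}\label{eq:trace-u}
 \phi u\sim\phi\gamma\quad\text{for }\phi\in y^2L,
 \qquad\text{where }\gamma=\frac{a+by-2cy^2}{3y^2}
 \text{ has order }n-3.
\end{equation}
By \eqref{eq:basic} and \eqref{eq:yh}, we have $h=u^2y+uyu+u(2cy-b)$ and
$yh=au-uy^2u$. Rotating the words gives
\begin{align*}
 h&\sim2yu^2+(2cy-b)u,\\
 yh&\sim-y^2u^2+au,\\
 2y^2h=y^2\cdot h+y\cdot yh&\sim y^3u^2+(2cy^3-by^2+ay)u;
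\end{align*}
in the last line $y^2uyu$ cancels against $yuy^2u$. Substitute
$u^2=\Delta-2cu$ and multiply by powers of $y^3$. For every $j\ge0$ this
yields
\begin{equation}\label{eq:trace-h}
 y^jh\sim\mu_jy^{j+1}\Delta+y^{j-1}\eta_ju,\qquad
 \eta_j=\begin{cases}
 -by-2cy^2,&j\equiv0\pmod3,\\
 a+2cy^2,&j\equiv1\pmod3,\\
 (a-by)/2,&j\equiv2\pmod3.
 \end{cases}
\end{equation}
By \eqref{eq:basic} and \eqref{eq:trace-h}, both $Ls$ and $Lh$ lie in
$L+Lu+[A,A]$. The spanning assertion now follows from
Lemma~\ref{lem:central} and \eqref{eq:trace-u}.

Take $j=n$ or $j=n+1$. Then $y^jh=\mu y^{j+1}\Delta$ by \eqref{eq:top}.
Comparison with \eqref{eq:trace-h} and \eqref{eq:trace-u} gives
\[
 (\mu-\mu_j)y^{j+1}\Delta-y^{j-1}\eta_j\gamma\sim0.
\]
The first term has order exactly $j+4$, because
$\mu(0)=\mu_{n-1}\ne\mu_j$. If $n\ge5$, the second has order at least
$j+2n-5>j+4$. If $n=4$, then $a$, $\eta_4$ and $\eta_5$ have order three,
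so the second term has order exactly $j+3$. In either case the two
series have orders $N-3$ and $N-2$. Since $y^N=0$ in $A$, the image of
$L$ in $\HH_0(A)$ has dimension at most $N-2$.
\end{proof}

\section{The semisimple deformation}\label{sec:existence}

\subsection{One formula for all the simple modules}

Put $B=\A_p\otimes_RK$ and fix a primitive cube root of unity $\omega$.
For nonzero $\lambda\in K$ of positive valuation, set
\begin{equation}\label{eq:g}
 g(\lambda)=-\frac{Q(\lambda)}{3\lambda^2}
 =-\frac13\Bigl(\sum_{j\ge n}jp_j\lambda^{j-3}+t-t^2\lambda^{-2}\Bigr).
\end{equation}

\begin{lemma}\label{lem:matrices}
Let $r\in K^\times$ have positive valuation, and let
$\lambda_1,\dots,\lambda_m$ be distinct cube roots of $-3r^2$. Suppose
that
\[
 \sum_{i=1}^mg(\lambda_i)=(2-m)r,
\]
and that $\val g(\lambda_i)>0$ and $g(\lambda_i)\ne-r$ for every $i$.
Then there is a surjection $B\to\Mat_m(K)$ sending $y$ to
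$Y=\operatorname{diag}(\lambda_1,\dots,\lambda_m)$.
\end{lemma}

\begin{proof}
Let $U$ be the matrix with entries $U_{ij}=g(\lambda_j)+r$, and put
$X=U-rI$. Since $U$ has rank one and trace $2r$, we have $U^2=2rU$.
Hence $X^2=r^2I=-Y^3/3$. The $(i,j)$ entry of $XY^2+YXY+Y^2X$ is
$(\lambda_i^2+\lambda_i\lambda_j+\lambda_j^2)X_{ij}$. This is zero for
$i\ne j$, and is $3\lambda_i^2g(\lambda_i)=-Q(\lambda_i)$ for $i=j$. So
both relations hold.

The entries of $X$ and $Y$ lie in $t^{1/l}\kk[[t^{1/l}]]$ for some $l$.
They therefore define a continuous representation of $\A_p$, and so a
representation of $B$. Its image contains the diagonal matrix units,
which are polynomials in $Y$. It contains the other matrix units because
the off-diagonal entries of $X$ are nonzero.
\end{proof}

\subsection{Counting the branches}

We use Weierstrass preparation and the Newton--Puiseux theorem
\cite[Chapter~IV, \S3]{Walker} in the following form. Suppose that
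$F\in\kk[[t,z]]$, that $F(t,0)\ne0$, and that $F(0,z)$ has finite order
$l$. Then $F$ has $l$ roots of positive valuation in $K$, counted with
multiplicity. Their leading terms are the nonzero roots, with
multiplicity, of the edge polynomials of the Newton polygon of $F$.

\begin{proposition}\label{prop:branches}
The algebra $B$ has $e$, $n-1$ and $1$ pairwise nonisomorphic surjective
representations of dimensions $1$, $2$ and $3$, respectively.
\end{proposition}

\begin{proof}
We check the hypotheses of Lemma~\ref{lem:matrices} for $m=1,2,3$.

\emph{Dimension one.} Take $\lambda_1=-3\sigma^2$ and $r=3\sigma^3$.
The condition $g(\lambda_1)=r$, which implies the other two, reads
\[
 81\sigma^7+p'(-3\sigma^2)+9t\sigma^4-t^2=0.
\]
There is one edge, with polynomial $-108\sigma^6-t^2$ for $n=4$ and
$81\sigma^7-t^2$ for $n\ge5$. So there are $e$ distinct nonzero roots of
positive valuation. Here $x$ acts by $r$ and $y$ by $\lambda_1$, so the
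representation determines $\sigma=-r/\lambda_1$.

\emph{Dimension two.} Take $\lambda_i=\omega^i\lambda$ for $i=1,2$, and
choose $r$ with $r^2=-\lambda^3/3$. Multiplied by $-3\lambda^2$, the
condition $g(\lambda_1)+g(\lambda_2)=0$ reads
\[
 P(\lambda):=t^2+2t\lambda^2
 +\sum_{j\ge n}jp_j(\omega^j+\omega^{2j})\lambda^{j-1}=0.
\]
Note that $\omega^n+\omega^{2n}$ is $2$ or $-1$. The edge polynomials are
\[
\begin{array}{c|l}
 n=4&t^2-4\lambda^3\\
 n=5&t^2+2t\lambda^2-5\lambda^4\\
 n\ge6&t^2+2t\lambda^2\quad\text{and}\quad
        2t\lambda^2+n(\omega^n+\omega^{2n})\lambda^{n-1}.
\end{array}
\]
Their nonzero roots are simple, so $P$ has $n-1$ distinct nonzero roots
of positive valuation.

If $n\ge5$, each such root has $\val\lambda\le\frac12$. Term by term,
\eqref{eq:g} then gives $\val g(\lambda_i)\ge2\val\lambda>\val r$.
If $n=4$, then $\val\lambda=\frac23$ and
\[
 Q(\lambda_i)=Q(\lambda_i)+P(\lambda)
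 =(2+\omega^{2i})t\lambda^2+O(\lambda^4).
\]
Thus $g(\lambda_i)$ has leading term $-(2\omega^i+1)t/3$. Its square
begins with $-t^2/3$, whereas $r^2$ begins with $-t^2/12$. In both cases
the lemma applies. The representations are distinguished by
$\operatorname{tr}Y=-\lambda$.

\emph{Dimension three.} Take all three cube roots of $-3r^2$. On summing
\eqref{eq:g} over them, the condition $\sum g(\lambda_i)=-r$ becomes
\[
 t=r-\sum_{j\ge n,\ 3\mid j}jp_j(-3r^2)^{j/3-1}.
\]
Only indices $j\ge6$ occur, so the right side is $r+O(r^2)$, and there
is a solution $r=t+O(t^2)$ in $R$. Then $Q(\lambda_i)$ has leading term
$-13t^2$ for $n=4$ and $-t^2$ for $n\ge5$. Hence
$\val g(\lambda_i)=\frac23$, which is positive and different from
$\val r=1$.
\end{proof}

\subsection{Proof of the existence theorem}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
The ideal $t\A_p$ is closed, so $\A_p/t\A_p\cong A_p$. By
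Proposition~\ref{prop:length}, there is an $R$-linear map $R^d\to\A_p$
which is onto modulo $t$. Its image $M$ is closed and satisfies
$\A_p=M+t^i\A_p$ for all $i$. Hence the map is onto.

The representations of Proposition~\ref{prop:branches} have distinct
maximal ideals as kernels. The Chinese remainder theorem gives
surjections
\[
 K^d\twoheadrightarrow B\twoheadrightarrow
 K^e\times\Mat_2(K)^{n-1}\times\Mat_3(K).
\]
Both ends have dimension $d$, so both maps are bijective. Since
$R^d\subset K^d$, the map $R^d\to\A_p$ is injective as well.
\end{proof}

\section{Smoothness, uniqueness, and the centre}\label{sec:unique}

Let $\cM_d$ be the scheme of associative multiplications on a
$d$-dimensional vector space with a prescribed unit. The group of linear
automorphisms fixing the unit is connected of dimension $d^2-d$. Its
orbits $O_S$ in $\cM_d$ are the isomorphism classes of algebras $S$.
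We need two standard facts.
\begin{enumerate}
\item[(a)] If $A$ deforms to $S$, then the point $[A]$ lies in
$\overline{O_S}$. Indeed, the structure constants of the family give an
$R$-point of $\cM_d$ whose generic point lies in $O_S$. The converse also
holds, and the usual notions of deformation agree
\cite[Theorem~2.20]{JS}.
\item[(b)] If $S$ is semisimple, then $O_S$ is open in $\cM_d$
\cite[Corollary~2.5]{Gabriel}; see also \cite[Theorem~2.14]{JS}.
\end{enumerate}

\subsection{The tangent space at a Jacobi algebra}

The cyclic derivatives $r_x,r_y$ of a potential satisfy the well-known
identity
\begin{equation}\label{eq:syzygy}
 [x,r_x]+[y,r_y]=0,
\end{equation}
which underlies Ginzburg's complex \cite{Ginzburg}. For the two
relations of $A_p$ it says $[x,y^3]+[y^3,x]=0$.

\begin{lemma}\label{lem:tangent}
Let $r_x,r_y\in(x,y)^2\subset\kk\free$ satisfy \eqref{eq:syzygy}, and
suppose that $A=\kk\free/\overline{(r_x,r_y)}$ has finite dimension $d$.
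Then
\[
 \dim T_{[A]}\cM_d\le d^2-2d+\dim\HH_0(A).
\]
\end{lemma}

\begin{proof}
A tangent vector is a bilinear map $\theta\colon A\times A\to A$ such
that $v*w=vw+\varepsilon\theta(v,w)$ defines an associative product on
$A[\varepsilon]/(\varepsilon^2)$ with unit $1$. Call this algebra
$A_\theta$. The elements $x,y\in A$ lie in a nilpotent ideal of
$A_\theta$, so evaluation at them is a continuous homomorphism
\[
 \pi_\theta\colon\kk\free\to A_\theta,\qquad
 \pi_\theta(w)=\pi_0(w)+\varepsilon D_\theta(w).
\]
Here $\pi_0$ is the quotient map onto $A$. As $\varepsilon^2=0$, the
element $D_\theta(w)\in A$ depends linearly on $\theta$. We bound the
image and the kernel of the linear map
\[
 T_{[A]}\cM_d\longrightarrow A^2,\qquad
 \theta\longmapsto\bigl(D_\theta(r_x),D_\theta(r_y)\bigr).
\]

Applying $\pi_\theta$ to \eqref{eq:syzygy} shows that the image is killed
by
\[
 A^2\longrightarrow[A,A],\qquad(v,w)\longmapsto[x,v]+[y,w].
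\]
This last map is onto, because $x,y$ generate $A$ and
$[vv',w]=[v,v'w]+[v',wv]$. So the image has dimension at most
$2d-\dim[A,A]=d+\dim\HH_0(A)$.

If $\theta$ is in the kernel, then $\pi_\theta$ factors through $A$.
Thus $D_\theta$ induces a linear map $D\colon A\to A$ which vanishes on
the independent elements $1,x,y$. Multiplicativity of $\pi_\theta$ gives
\[
 \theta(v,w)=D(vw)-D(v)w-vD(w).
\]
So the kernel has dimension at most $d(d-3)$. Adding the two bounds
proves the lemma.
\end{proof}

\subsection{Proof of the uniqueness theorem}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Each factor $\Mat_m(\kk)$ of $S_n$ contributes $m^2-1$ to the dimension
of its automorphism group. That dimension is therefore $d-N$, and
$\dim O_{S_n}=d^2-2d+N$. By Theorem~\ref{thm:existence} and (a), the
point $[A_p]$ lies in $\overline{O_{S_n}}$. Lemma~\ref{lem:tangent} and
Proposition~\ref{prop:cocentre} now give
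\begin{align*}
 d^2-2d+N&\le\dim_{[A_p]}\cM_d\le\dim T_{[A_p]}\cM_d\\
 &\le d^2-2d+\dim\HH_0(A_p)\le d^2-2d+N.
\end{align*}
Equality holds throughout. Hence $\dim\HH_0(A_p)=N$, and $[A_p]$ is a
smooth point. In particular it lies on only one irreducible component
$C$ of $\cM_d$.

Suppose that $A_p$ deforms to a semisimple algebra $S$. The irreducible
sets $\overline{O_S}$ and $\overline{O_{S_n}}$ both contain $[A_p]$, so
both lie in $C$. By (b), the orbits $O_S$ and $O_{S_n}$ are nonempty open
subsets of $C$. They must meet, and so $S\cong S_n$.
\end{proof}

\subsection{Symmetry and the centre}

\begin{proof}[Proof of Corollary~\ref{cor:centre}]
We return to the notation of Section~\ref{sec:bounds}. The bound in
Proposition~\ref{prop:length} is attained. Hence $A$ is the direct sum of
$Lv_0,Lv_1,Lv_2,Lv_3$, and these have dimensions $N,n+4,n+2,n-1$. The
right ideal $W=\{w\in A:yw=0\}$ therefore has the basis
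\[
 w_0=y^{N-1},\qquad w_1=y^{n+3}v_1,\qquad
 w_2=y^{n+1}v_2,\qquad w_3=y^{n-2}v_3.
\]
By \eqref{eq:chain}, the products $w_3x$, $w_2y$ and $w_1x$ are nonzero
scalar multiples of $w_2$, $w_1$ and $w_0$, respectively. So
$w_0\in WJ^3$, where $J$ is the radical of $A$. As $\dim W=4$, the right
module $W$ is uniserial with socle $\kk w_0$. A nonzero two-sided ideal
of $A$ meets $W$ nontrivially, since $y$ is nilpotent. It therefore
contains $y^{N-1}$.

On the other hand $y^{N-1}\notin[A,A]$, for otherwise
Proposition~\ref{prop:cocentre} would give $\dim\HH_0(A)<N$. Choose a
linear form $\tau$ on $A$ which vanishes on $[A,A]$ but not on $y^{N-1}$.
The radical of the symmetric form $\tau(vw)$ is a two-sided ideal inside
$\ker\tau$, so it is zero. Thus $A$ is symmetric. Finally,
$\tau(z[v,w])=\tau([z,v]w)$ shows that $Z(A)=[A,A]^\perp$, which has
dimension $N$.
\end{proof}

\end{document}
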